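\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}[section]

\newcommand{\OO}{\widetilde{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\Delta}
\newcommand{\up}[1]{\left\lceil #1\right\rceil}
\newcommand{\down}[1]{\left\lfloor #1\right\rfloor}

\title{Simpler Algorithms for Largest Empty Rectangles and Boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ points inside a bounding box in $\R^d$, we seek an axis-parallel box of maximum volume that avoids them. Chan [SoCG'21] solved this problem in $O(n2^{O(\log^*n)}\log n)$ expected time for $d=2$, in $O(n^{2.5+o(1)})$ time for $d=3$, and in $\OO(n^{(5d+2)/6})$ time for constant $d\ge4$. We give short, elementary proofs of all three results. Our algorithms take
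\begin{itemize}
\item $O(n\log n)$ expected time for $d=2$,
\item $\OO(n^{2.5})$ time for $d=3$, and
\item $\OO(n^{(2d+\down{d/2}+1)/3})\le\OO(n^{(5d+2)/6})$ time for constant $d\ge4$.
\end{itemize}
In the plane, we guess the width of the answer up to a constant factor. In higher dimensions, we eliminate variables by covering an interval with two intervals whose length is a power of two. A short extension of the second idea gives $\OO(n^{(4d+3)/5})$ time.
\end{abstract}

\section{Introduction}

\paragraph{Two dimensions.}
In the \emph{largest empty rectangle} problem, the input is a set $P$ of $n$ points in a rectangle $B_0$, and the output is a rectangle $B\subseteq B_0$ of maximum area with $B\cap P=\emptyset$. All rectangles and boxes in this paper are open and axis-parallel.

A quadratic algorithm of Naamad, Lee, and Hsu~\cite{NLH} was followed by an $O(n\log^3n)$ algorithm of Chazelle, Drysdale, and Lee~\cite{CDL} and an $O(n\log^2n)$ algorithm of Aggarwal and Suri~\cite{AS}. The best previous bound we know of is Chan's $O(n2^{O(\log^*n)}\log n)$ expected time~\cite{Cha21}. His basic subroutine takes linear time and handles, in effect, the rectangles that contain a given point. To reach this case, he divides by horizontal lines, converts the points into laminar families of segments, and stores the segments in an interval tree. Pairs of segments on different levels of the tree then need a further recursion of depth $O(\log^*n)$.

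We show that the basic subroutine is enough. If $B_0$ is the unit square, the optimal width is at least $1/(n+1)$, so it falls into one of $O(\log n)$ scales. Dumitrescu and Jiang~\cite{DJ} used this fact for approximation. We observe that it also gives an exact algorithm: for each scale we can list $O(n)$ points, together with neighborhoods of total size $O(n)$, such that an optimal rectangle of that scale contains one of the points and stays in its neighborhood. The resulting $O(n\log n)$ bound matches the lower bound for algebraic decision trees~\cite{MOS}.

\paragraph{Higher dimensions.}
The \emph{largest empty box} problem is the same question in $\R^d$, with volume in place of area. Backer and Keil~\cite{BK} solved it in $\OO(n^d)$ time.\footnote{The dimension is constant, and $\OO$ suppresses polylogarithmic factors. We use the real RAM; as in~\cite{Cha21}, the 2D algorithm intersects two hyperbolas in constant time. General position is not assumed. We compute optimal values, and an optimal box is recovered by recording where each maximum is attained.}
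Chan~\cite{Cha21} lowered the exponent with two different algorithms.

His $O(n^{5/2+\varepsilon})$-time algorithm for $d=3$ constructs unions of orthants in 5D. It then combines range trees with point location in lower envelopes of surfaces, and finishes with parametric search or randomized optimization. We instead use the partition of Overmars and Yap~\cite{OY}, which is needed for $d\ge4$ anyway. It leaves $O(n^2)$ matrix searching problems of size $O(\sqrt n)$.

For $d\ge4$, Chan follows a plan due to Bringmann~\cite{Bri} (see also~\cite{Cha13}): partition the space of boxes until every constraint involves at most two variables, and then eliminate variables. We keep this plan and replace its second stage. Chan eliminates only variables in which the objective is increasing, and tracks them with an invariant on pseudo-forests. Up to half of the variables remain, and they require a second partition and a convex hull subroutine.

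The obstacle to eliminating other variables is that a maximum over an interval depends on \emph{both} endpoints, so it couples two variables that were previously unrelated. This is visible in \cite[Appendix~A]{Cha21}, from which we borrow the use of arbitrary bivariate factors and of branching on a variable that occurs in two of them. We remove the obstacle with a trick from range-minimum data structures~\cite{BF}. An interval is the union of two intervals of length $2^k$, and once $k$ is guessed, each of these depends on just \emph{one} endpoint. The second stage becomes one lemma and a short induction.

\paragraph{Paper organization.}
Sections~\ref{sec:2d}, \ref{sec:3d}, and~\ref{sec:high} treat $d=2$, $d=3$, and $d\ge4$. The tools in Sections~\ref{sec:2d:pre} and~\ref{sec:3d:pre} are known in substance, but we prove them, so that the only external result the three algorithms need is the textbook range tree. Appendix~\ref{sec:better}, on which nothing else depends, improves the fraction $5/6$ to $4/5$.

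\section{Largest Empty Rectangle in 2D}\label{sec:2d}

In the \emph{point-restricted} problem, we are also given a point $o\in B_0$, and only rectangles containing $o$ are allowed. We first solve this problem in linear time and then reduce the general problem to it.

\subsection{Preliminaries}\label{sec:2d:pre}

The point-restricted problem is known to reduce to searching a partial matrix (see, e.g., \cite{AS,KS}). We use the following form.

\begin{problem}\label{prob:band}
Each row $i$ comes with reals $y_i>0$ and $a_i$ and integers $\ell_i,u_i$. Each column $j$ comes with reals $y'_j>0$ and $b_j$. The sequences $(y_i),(y'_j)$ are increasing, and $(\ell_i),(u_i)$ are nondecreasing. The entries
\[ M(i,j)=(y_i+y'_j)(a_i+b_j),\qquad \ell_i\le j\le u_i, \]
are positive, and there are no other entries. Find the largest entry.
\end{problem}

This form is preserved under transposition and under deletion of rows and columns; the new $\ell_i,u_i$ are found by a linear scan. The first half of the next proof follows Chan~\cite[Section~2.1]{Cha21}, and its grouping of rows goes back to Aggarwal and Klawe~\cite{AK}. The second half is a quickselect argument, which replaces Chan's general optimization technique~\cite{Cha99}.

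\begin{lemma}\label{lem:band}
Problem~\ref{prob:band} with $m$ rows and columns in total can be solved in $O(m)$ expected time.
\end{lemma}
\begin{proof}
Discard rows and columns without entries. Given $r>0$, we first show how to find all rows with an entry greater than $r$ in $O(m)$ time. Put $\gamma_j(y)=b_j-r/(y+y'_j)$. Then $M(i,j)>r$ iff $a_i+\gamma_j(y_i)>0$, so it suffices to compute $\max_{\ell_i\le j\le u_i}\gamma_j(y_i)$ for every $i$. For $j<k$, the difference
\begin{equation}\label{eq:diff}
\gamma_k(y)-\gamma_j(y)=b_k-b_j+\frac{r(y'_k-y'_j)}{(y+y'_j)(y+y'_k)}
\end{equation}
is decreasing for $y>0$.

Let $c$ be the last column of the first row. The ranges of all rows with $\ell_i\le c$ contain $c$. Make these rows a group, remove them, and repeat. If $c_1<c_2<\cdots$ are the successive values of $c$, the $k$-th group uses only columns in $(c_{k-1},c_{k+1}]$. Thus each column is used by at most two groups.

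Within a group, split each range into $[\ell_i,c]$ and $[c,u_i]$. For the right parts, visit the rows in increasing order. Keep the upper envelope of $\gamma_c,\ldots,\gamma_{u_i}$ over $[y_i,\infty)$ as a stack of arcs, with the leftmost arc on top; this arc gives the maximum at $y_i$. Advancing $y_i$ deletes an initial part of the envelope. By~\eqref{eq:diff}, a new curve also exceeds the envelope only on an initial part. So each update pops some arcs, shortens at most one, and pushes at most one, and the total time is linear. The left parts are symmetric: visit rows and columns in decreasing order, and keep the envelope over $(0,y_i]$.

To find the largest entry, choose one of the $m$ rows and columns uniformly at random, and scan it to get its maximum $r$. Apply the above procedure to the matrix and to its transpose, and delete all rows and columns with no entry greater than $r$. Every entry greater than $r$ survives. Repeat until nothing is left, and return the last $r$. A row or column survives only if its maximum strictly exceeds that of the chosen one, so the expected number of survivors is at most $\binom m2/m<m/2$. The expected total time is $O(m+m/2+\cdots)=O(m)$.
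\end{proof}

\begin{corollary}\label{cor:point}
Suppose that $P$ is sorted by $y$-coordinate and has no point on the vertical line through $o$. Then the point-restricted problem can be solved in $O(n+1)$ expected time.
\end{corollary}
\begin{proof}
Let $o$ be the origin, and let $(-y',y)$ be the vertical extent of the rectangle. Its top and bottom sides may be assumed to touch $P$ or the boundary of $B_0$, which leaves $O(n+1)$ positive candidates for each of $y,y'$.

Let $f_1(y)>0$ be the least $x$-coordinate of a point of $P$ in $(0,\infty)\times[0,y)$, or that of the right side of $B_0$ if there is no such point. Define $g_1(y')$ in the same way for $(0,\infty)\times(-y',0]$, and define the corresponding distances $f_2(y),g_2(y')$ on the left. These four functions are nonincreasing and can be tabulated by linear scans. The best area for given $y,y'$ is
\[ (y+y')\bigl(\min\{f_1(y),g_1(y')\}+\min\{f_2(y),g_2(y')\}\bigr). \]
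Distinguish four cases according to which terms attain the two minima. The condition $f_k(y)\le g_k(y')$ holds for a prefix of the candidates $y'$, and this prefix grows with $y$; all these prefixes are found by one merge. Hence each case is an instance of Problem~\ref{prob:band}.
\end{proof}

\subsection{Algorithm}

\begin{theorem}\label{thm:2d}
A largest empty rectangle among $n$ points can be found in $O(n\log n)$ expected time.
\end{theorem}
\begin{proof}
Scale the axes so that $B_0=(0,1)^2$. A \emph{dyadic interval of level $k$} is an interval $I=(i2^{-k},(i+1)2^{-k})$ with $i\in\{0,\ldots,2^k-1\}$. Let $I^+$ be $I$ extended by $3|I|$ on each side and clipped to $(0,1)$. The $y$-coordinates of the points in the strip $I\times(0,1)$ cut $(0,1)$ into open intervals, the \emph{gaps} of $I$. The algorithm is as follows.

\begin{quote}
For each dyadic interval $I$ with $|I|>\frac1{4(n+1)}$ and each gap $J$ of $I$, take the three points that cut the vertical midline of $I\times J$ into four equal parts. For each such point $o$, solve the point-restricted problem inside $I^+\times J$. Return the best rectangle found.
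\end{quote}

\noindent
Since $I\times J$ is empty, no input point in $I^+\times J$ is on the vertical line through $o$, and Corollary~\ref{cor:point} applies.

\medskip\noindent\emph{Correctness.}
Let $X\times Y$ be optimal. The vertical lines through $P$ leave an empty strip of area at least $1/(n+1)$, so $|X|\ge1/(n+1)$. Let $I$ be a longest dyadic interval contained in $X$. Then $|X|<4|I|$, since otherwise $X$ would contain a dyadic interval of length $2|I|$. So the algorithm considers $I$, and $X\subseteq I^+$.

As $I\times Y$ is empty, $Y$ lies in a gap $J$ of $I$. As $I\times J$ is empty, optimality gives
\[ |I|\,|J|\ \le\ |X|\,|Y|\ <\ 4\,|I|\,|Y|. \]
Thus $|Y|>|J|/4$. So $X\times Y$ lies in $I^+\times J$ and contains one of the three points chosen for $I$ and $J$.

\medskip\noindent\emph{Analysis.}
There are $O(\log n)$ levels, each with $O(n)$ intervals and $O(n)$ gaps. On each level, a point lies in at most $7$ of the strips $I^+\times(0,1)$. Sort $P$ by $y$-coordinate once. If $I'$ is a half of $I$, then $(I')^+\subseteq I^+$, so the sorted list for each strip is obtained by filtering the list of its parent. One scan of this list finds the gaps $J$ and the points in each $I^+\times J$. By Corollary~\ref{cor:point}, each level takes $O(n)$ expected time.
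\end{proof}

\section{Largest Empty Box in 3D}\label{sec:3d}

We begin with two standard reductions, also used in~\cite{Cha21}, which are valid for every $d$.

First, it suffices to solve the point-restricted problem. Take the hyperplane orthogonal to the first axis through the median point. Boxes on either side of it are handled recursively. For boxes crossing it, do the same with the second axis, and so on. A box crossing all $d$ hyperplanes contains their common point. If $T_k$ is the running time once $k$ hyperplanes are fixed, then $T_k(n)\le2T_k(n/2)+T_{k+1}(n)+O(n)$. So a bound $\OO(n^c)$ with $c>1$ passes from $T_d$ to $T_0$.

Second, let $o$ be the origin, and write a box containing it as $(-x_2,x_1)\times\cdots\times(-x_{2d},x_{2d-1})$. Containment in $B_0$ means that $0<x_i\le c_i$ for certain values $c_i$. Map each $p\in P$ to $q=(p_1,-p_1,\ldots,p_d,-p_d)$. The box contains $p$ iff $x_i>q_i$ for all $i$, in which case we say that $q$ \emph{blocks} $x$. We arrive at the following problem.

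\begin{problem}\label{prob:block}
Maximize $(x_1+x_2)\cdots(x_{2d-1}+x_{2d})$ over all $x\in\prod_i(0,c_i]$ that are not blocked by any of the $n$ points $q$.
\end{problem}

\subsection{Preliminaries}\label{sec:3d:pre}

Both lemmas below are used again in Section~\ref{sec:high}.

A \emph{cell} is a product $\D=\prod_i(a_i,b_i]$. With respect to $\D$, a point $q$ is \emph{relevant} if $q_i<b_i$ for all $i$, and \emph{active in coordinate $i$} if $a_i<q_i<b_i$. Only relevant points can block a point $x\in\D$, and a relevant $q$ does so iff $x_i>q_i$ in all coordinates in which $q$ is active. The following is a form of Overmars and Yap's partition~\cite{OY,Cha13}.

\begin{lemma}\label{lem:part}
Given $n$ points in $\R^D$, with $D$ constant, and an integer $r\ge1$, we can partition any cell into $O(r^D)$ cells in $\OO(nr^{D-1}+r^D)$ time so that the following holds. For each cell and each $K\subseteq\{1,\ldots,D\}$, at most $n/r^{|K|}$ points are active in all coordinates of $K$.
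\end{lemma}
\begin{proof}
We choose the intervals one axis at a time. Suppose that the first $i-1$ intervals have been chosen. For each $K\subseteq\{1,\ldots,i-1\}$, let $Q_K$ be the set of points active in all coordinates of $K$. If $Q_K$ is nonempty, sort it by the $i$-th coordinate and mark the values of ranks $\up{k|Q_K|/r}$ for $k=1,\ldots,r$. Cut the $i$-th side at all marked values, and continue separately with each of the $O(r)$ resulting intervals. For each of them, $|Q_{K\cup\{i\}}|\le|Q_K|/r$, and the bound follows by induction. This step takes $\OO(n+r)$ time and is performed $O(r^{D-1})$ times.
\end{proof}

Call a positive function $M(z,z')$ \emph{log-Monge} if $M(z,z'_2)/M(z,z'_1)$ is nonincreasing in $z$ whenever $z'_1<z'_2$. Products of log-Monge functions are log-Monge. A positive sum $M=\phi(z)+\psi(z')$ is log-Monge if $\phi,\psi$ are both nondecreasing or both nonincreasing, because for $z_1<z_2$ and $z'_1<z'_2$,
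\[ M(z_1,z'_2)M(z_2,z'_1)-M(z_1,z'_1)M(z_2,z'_2)=(\phi(z_2)-\phi(z_1))(\psi(z'_2)-\psi(z'_1))\ge0. \]
Such functions can be maximized by the usual divide-and-conquer for monotone matrices~\cite{SMAWK}. Write $[m]=\{1,\ldots,m\}$.

\begin{lemma}\label{lem:monge}
Let $M$ be a log-Monge function on $[m]^2$ that can be evaluated in constant time, and let $h:[m]\to[0,\infty)$. Given an interval $J_z\subseteq[m]$ for each row $z$, we can compute $\max_{z'\in J_z}h(z')M(z,z')$ for all $z$ in $\OO(m)$ time.
\end{lemma}
\begin{proof}
Consider first a set of $k$ rows that share an interval $J$. Scan the middle row to find a best column $j$. By the log-Monge property, each earlier row has a best column at or after $j$, and each later row has one at or before $j$. Recursing on the two halves takes $\OO(k+|J|)$ time in all.

In general, build a balanced binary tree over $[m]$, and split each $J_z$ into $O(\log m)$ node intervals. Apply the above to each node and the rows that use it. Both $k$ and $|J|$ sum to $O(m\log m)$ over the nodes.
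\end{proof}

\subsection{Algorithm}

\begin{theorem}\label{thm:3d}
A largest empty box among $n$ points in $\R^3$ can be found in $\OO(n^{5/2})$ time.
\end{theorem}
\begin{proof}
In Problem~\ref{prob:block}, write $z=x_5$ and $z'=x_6$. As $z,z'>0$, the last two conditions for blocking reduce to $z>p_3$ if $p_3\ge0$, and to $z'>-p_3$ if $p_3<0$.

Apply Lemma~\ref{lem:part} to the \emph{first four} coordinates only, with $r=\down{\sqrt n}+1$. This gives $O(n^2)$ cells in $\OO(n^{5/2})$ time. Fix a cell $\prod_{i=1}^4(a_i,b_i]$. Since $n/r^2<1$, no point is active in two coordinates, so there are two kinds of relevant points.

\begin{itemize}
\item The points active in no coordinate are those with $(p_1,p_2)\in[-a_2,a_1]\times[-a_4,a_3]$. Each gives an upper bound on $z$ or on $z'$. The tightest bounds are found by two planar range-minimum queries, which range trees answer in $\OO(1)$ time after $\OO(n)$ global preprocessing~\cite{BCKO}.

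\item There are $O(\sqrt n)$ points active in coordinate $i$, and we read them off a list presorted by that coordinate. Each relevant one requires $x_i\le q_i$ as soon as $z$ (or $z'$) exceeds $|p_3|$. Together with $x_i\le b_i$, they say that $x_i\le\min\{f_i(z),g_i(z')\}$, where $f_i,g_i$ are nonincreasing step functions with $O(\sqrt n)$ steps and values in $(a_i,b_i]$.
\end{itemize}

It is best to take $x_i=\min\{f_i(z),g_i(z')\}$ for $i=1,\ldots,4$, so only $z$ and $z'$ remain. Each can be raised to the next breakpoint or to its upper bound, and so has $O(\sqrt n)$ candidate values.

Distinguish $16$ cases according to which terms attain the four minima. In each case, the values of $z'$ allowed for a given $z$ form an interval, found by binary search. Moreover, each of $x_1+x_2$ and $x_3+x_4$ has the form $\phi(z)+\psi(z')$ with $\phi,\psi$ nonincreasing (one of them may be zero). So the volume $(x_1+x_2)(x_3+x_4)(z+z')$ is log-Monge. By Lemma~\ref{lem:monge}, each cell takes $\OO(\sqrt n)$ time.
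\end{proof}

\section{Largest Empty Box in Higher Dimensions}\label{sec:high}

For $d\ge4$ we will partition all $2d$ coordinates, which leaves the following problem in each cell. A \emph{comparison} is a constraint $f(s)\le g(v)$ on two distinct variables $s,v$, where each of $f,g$ is monotone (nondecreasing or nonincreasing).

\begin{problem}\label{prob:comp}
There are $O(1)$ variables ranging over $[m]$, two of which, $z$ and $z'$, are called \emph{terminals}. Subject to $O(1)$ comparisons, maximize the product of
\begin{itemize}
\item a log-Monge function $M(z,z')$,
\item $O(1)$ nonnegative functions of one variable each, called \emph{weights}, and
\item $e=O(1)$ nonnegative functions of two variables each, called \emph{edges}.
\end{itemize}
Each function can be evaluated in constant time. A maximum over the empty set is $0$.
\end{problem}

If a substitution leaves an edge with only one variable, we regard it as a weight. A comparison left with only one variable likewise becomes a weight with values in $\{0,1\}$. Constants are regarded as functions of $z$. Subproblems share the tables of unchanged functions.

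\subsection{Preliminaries}

The key step removes a variable without increasing the number of edges.

\begin{lemma}\label{lem:elim}
Let $t$ be a nonterminal variable that occurs in at most one edge. We can construct $O(\log m)$ instances on the remaining variables, each with at most $e$ edges, whose largest optimum equals the original optimum. This takes $\OO(m^2)$ time, and $\OO(m)$ time if $t$ occurs in no edge.
\end{lemma}
\begin{proof}
By monotonicity, a comparison between $t$ and $v$ can be written as $\lambda(v)\le t$ or as $t\le\mu(v)$, for a monotone integer-valued function $\lambda$ or $\mu$ that we tabulate by binary search. Add the inequalities $1\le t$ and $t\le m$, and call all these functions the \emph{bounds} of $t$. A \emph{window} is an interval-valued function of one variable, of the form
\[ W(v)=[\lambda(v),\ \lambda(v)+2^k-1]\qquad\mbox{or}\qquad W(v)=[\mu(v)-2^k+1,\ \mu(v)], \]
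where $\lambda$ is a lower bound, $\mu$ is an upper bound, and $1\le2^k\le m$. There are $O(\log m)$ windows.

Fix the variables other than $t$. The allowed values of $t$ form an interval $[L,U]$, where $L$ is the largest lower bound and $U$ is the smallest upper bound. If it is nonempty, choose $k$ with $2^k\le U-L+1<2^{k+1}$. Then, as sets of integers,
\[ [L,U]=[L,\ L+2^k-1]\cup[U-2^k+1,\ U]. \]
Hence \emph{$[L,U]$ is always the union of the windows that it contains.}

It therefore suffices to create, for each window $W(v)=[w^-(v),w^+(v)]$, an instance that requires $W(v)\subseteq[L,U]$ and maximizes over $t\in W(v)$. To express the containment, replace $t$ by $w^-(v)$ in every lower-bound inequality and by $w^+(v)$ in every upper-bound inequality. The results are again comparisons, since $w^-$ and $w^+$ are monotone. To express the maximization, let $F(t,s)$ be the product of the factors containing $t$, where $s$ is the other variable of its edge. Replace these factors by
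\[ F'(v,s)=\max_{t\in W(v)\cap[m]}F(t,s). \]
This trades one edge for at most one edge. For each value of $s$, tabulating $F'$ amounts to $m$ range-maximum queries in an array of length $m$, which takes $\OO(m)$ time. If $t$ occurs in no edge, there is no $s$, and $F'(v)$ is a weight.
\end{proof}

\subsection{Algorithm}

\begin{theorem}\label{thm:comp}
Problem~\ref{prob:comp} can be solved in $\OO(m^{\up{e/2}+1})$ time.
\end{theorem}
\begin{proof}
We use induction on the number of variables. Note that the bound allows $\OO(m^2)$ time whenever $e\ge1$.

\medskip\noindent{\sc Case 1:} some nonterminal occurs in at most one edge. Apply Lemma~\ref{lem:elim} and solve the $O(\log m)$ instances recursively.

\medskip\noindent{\sc Case 2:} some nonterminal occurs in at least two edges. Try all $m$ of its values. Its edges become weights, so each resulting instance has at most $e-2$ edges and takes $\OO(m^{\up{e/2}})$ time.

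\medskip\noindent{\sc Case 3:} only $z$ and $z'$ remain. If $e\ge1$, try all $m^2$ pairs. If $e=0$, the comparisons confine $z'$ to an interval for each $z$. Apply Lemma~\ref{lem:monge} with $h$ the product of the weights of $z'$, and multiply each row maximum by the weights of $z$. This takes $\OO(m)$ time.
\end{proof}

\begin{corollary}\label{cor:high}
For constant $d\ge4$, a largest empty box among $n$ points in $\R^d$ can be found in $\OO(n^{(2d+\down{d/2}+1)/3})\le\OO(n^{(5d+2)/6})$ time.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:part} to Problem~\ref{prob:block} with $D=2d$ and $r=\down{n^{1/3}}+1$. In each of the $O(n^{2d/3})$ cells, no point is active in three coordinates, and $O(n^{1/3})$ points are active in two. For each cell $\prod_i(a_i,b_i]$, scan all $n$ points and classify the relevant ones.

\begin{itemize}
\item A point active in no coordinate blocks the whole cell, which we then skip.
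\item A point active only in $i$ requires $x_i\le q_i$. Let $\bar b_i$ be the minimum of $b_i$ and these values.
\item A point active in $i$ and $j$, with $i<j$, requires $x_i\le q_i$ whenever $x_j>q_j$. For fixed $i,j$, these requirements combine into one comparison $x_i\le f_{ij}(x_j)$ with $f_{ij}$ nonincreasing.
\end{itemize}

Let $V_i$ consist of $\bar b_i$ and the values $q_i\in(a_i,\bar b_i)$ of points of the third kind. Rounding $x_i$ up to the nearest value in $V_i$ keeps $x$ unblocked and does not decrease the volume. So we may restrict $x_i$ to $V_i$. List each $V_i$ in sorted order and pad it to a common length $m=O(n^{1/3})$ by repeating its last value.

This is an instance of Problem~\ref{prob:comp}, in which $M$ is the factor $x_{2d-1}+x_{2d}$ and the other $e=d-1$ factors are edges. As $\up{(d-1)/2}=\down{d/2}$, Theorem~\ref{thm:comp} solves it in $\OO(n^{(\down{d/2}+1)/3})$ time. For $d\ge4$, this absorbs the $\OO(n)$ time per cell spent on partitioning and scanning. Multiplying by the number of cells gives the bound.
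\end{proof}

\section{Remarks}

\paragraph{On the 2D algorithm.}
Lemma~\ref{lem:band} is the only randomized step in the paper. The matrices in Corollary~\ref{cor:point} are Monge, since there the $a_i$ and $b_j$ are nonincreasing, and our grouping cuts them into staircases of linear total size. Klawe and Kleitman~\cite{KK} find the row maxima of a Monge staircase matrix of size $m$ in $O(m\alpha(m))$ time, where $\alpha$ is the inverse Ackermann function. With their subroutine, Theorem~\ref{thm:2d} gives a deterministic $O(n\alpha(n)\log n)$ bound. We leave open whether $O(n\log n)$ can be achieved deterministically.

\paragraph{On the higher-dimensional algorithms.}
Chan also studies \emph{anchored} boxes $(0,x_1)\times\cdots\times(0,x_d)$, for which he obtains $\OO(n^{(7d+6)/18})$ time. Here the volume is a product of weights, so Theorem~\ref{thm:comp} applies with $e=0$ and $M\equiv1$ and takes near-linear time. The proof of Corollary~\ref{cor:high}, with $D=d$, then gives $\OO(n^{d/3+1})$ time, which is better for $d>12$.

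\appendix

\section{Largest Empty Box in Higher Dimensions (Further Improved)}\label{sec:better}

Chan~\cite{Cha21} left open whether the fraction $5/6$ can be lowered. This can be done by treating variables that occur in exactly two edges more carefully.

\begin{theorem}\label{thm:better}
If $M\equiv1$, Problem~\ref{prob:comp} can be solved in $\OO(m^{(2e+9)/5})$ time.
\end{theorem}
\begin{proof}
We again use induction on the number of variables. Since $M\equiv1$, any two variables may serve as terminals. Multiply together edges on the same pair of variables. For $e\le3$, Theorem~\ref{thm:comp} gives the bound. So assume $e\ge4$; then there are at least four variables, and we can afford $\OO(m^3)$ time to construct subproblems.

If some variable occurs in at most one edge, apply Lemma~\ref{lem:elim}. If some variable occurs in at least three, try all its values, at total cost $\OO(m\cdot m^{(2e+3)/5})$. Otherwise, every variable occurs in exactly two edges. Pick a variable $t$, and let $s,s'$ be the other variables of its edges. Cut $[m]$ into $O(m^{2/5})$ intervals of length at most $b=\up{m^{3/5}}$, called \emph{blocks}. With bounds and windows as in Lemma~\ref{lem:elim}, create two kinds of instances.

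\begin{enumerate}
\item For each block (viewed as a constant window), and each window $W(v)$ with $v\in\{s,s'\}$, eliminate $t$ as in that lemma. The new factor depends only on $s$ and $s'$, so $e-1$ edges remain. There are $O(m^{2/5})$ such instances, and all their new factors are tabulated by brute force in $\OO(m^3)$ time.

\item For each bound $\beta(v)$ with $v\notin\{s,s'\}$, fix both $v$ and $t$ in every way that satisfies $|t-\beta(v)|<b$. As $v$ and $t$ share no edge, $e-4$ edges remain. There are $O(m^{8/5})$ such instances.
\end{enumerate}

None of these instances has a larger optimum than the original. Conversely, take an optimal assignment, with $t\in[L,U]$. If the block of $t$ lies in $[L,U]$, an instance of the first kind attains the optimum. If not, the endpoint of $[L,U]$ nearer to $t$ is at distance less than $b$ from $t$, and it is the value of some bound $\beta(v)$. If $v\notin\{s,s'\}$, an instance of the second kind attains the optimum. If $v\in\{s,s'\}$, the longest window of $\beta$ inside $[L,U]$ covers more than half of $[L,U]$ and hence contains $t$, so an instance of the first kind does.

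The total time is $\OO(m^3+m^{2/5}\cdot m^{(2e+7)/5}+m^{8/5}\cdot m^{(2e+1)/5})=\OO(m^{(2e+9)/5})$.
\end{proof}

\begin{corollary}
For constant $d\ge4$, a largest empty box among $n$ points in $\R^d$ can be found in $\OO(n^{(4d+3)/5})$ time. This exponent is smaller than $(5d+2)/6$ for all $d\ge9$.
\end{corollary}
\begin{proof}
In the proof of Corollary~\ref{cor:high}, treat all $d$ factors as edges and use Theorem~\ref{thm:better}. The exponent becomes $2d/3+(2d+9)/15=(4d+3)/5$.
\end{proof}

\end{document}
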